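\documentclass[oneside,leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\ga{\mathfrak{a}}
\def\gg{\mathfrak{g}}
\def\gh{\mathfrak{h}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gq{\mathfrak{q}}
\def\gs{\mathfrak{s}}
\def\gt{\mathfrak{t}}
\def\gv{\mathfrak{v}}
\def\gz{\mathfrak{z}}
\def\R{\mathbb{R}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{trace}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{A Short Proof of the Plancherel Formula for\\
Stepwise Square Integrable Nilpotent Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

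\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wolf's coefficient, character and Plancherel
formulae for nilpotent Lie groups built from square integrable layers.
One identity between cosets splits both the representations and the
coadjoint orbits, and the Plancherel formula becomes Euclidean Fourier
inversion after a shear. We then verify the hypotheses for the nilradical
of a minimal parabolic subgroup of any real reductive Lie group, with no
use of classification. We also correct the original description of the
orbits, which need not be affine.
\end{abstract}

\section{Introduction}

Suppose that a connected simply connected nilpotent Lie group has an
irreducible unitary representation that is square integrable modulo the
center. Moore and Wolf \cite{MW} showed that a single polynomial, a
Pfaffian, then gives both the formal degrees and the Plancherel density.
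Wolf carried this over to certain iterated semidirect products
$N=M_1M_2\cdots M_m$ of such groups \cite[Theorem 5.3]{W}, and proved that
every Iwasawa group $N$ is a product of that kind \cite[Theorem 6.16]{W}.
We reprove both theorems.
\medskip

The original proof builds the representations recursively, using invariant
polarizations and the Mackey little group method, and then appeals to
\cite{P} and \cite{MW}. For Iwasawa groups it goes through the simple real
Lie algebras by cases, with root computations for $SL(n;\mathbb H)$ and
$E_{6,F_4}$. I.~and D.~Belti\c t\u a \cite{BB} gave another approach, whose
main theorem assumes that the $M_r$ have one dimensional centers. It uses
stratifications of $\gn^*$, Pedersen's orthogonality relations \cite{Pe}
and Puk\'anszky's Plancherel theorem \cite{P}.
\medskip

Our proof rests on the following remark. If a subgroup $H_r$ contains every
layer $M_s$ with $s\ne r$, then
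$$
x_1x_2\cdots x_mH_r=x_rH_r \qquad (x_s\in M_s).
$$
Applied to polarizations, this factors the representations. Applied to
stabilizers, it shows that the generic orbits are the images of parallel
affine spaces under one volume preserving shear. No little group method,
stratification or previously known Plancherel formula is needed, apart from
the Euclidean one. For Iwasawa groups, one application of the Jacobi
identity replaces all the cases.
\medskip

Several ingredients have a history. The layer by layer integration in Lemma
\ref{coeff} is Wolf's. Sums of orbits and the matching tensor products
appear in Andr\'e's work on unitriangular groups \cite{A1}, \cite{A2}, and
such tensor products are used for towers of Heisenberg groups by Salmasian
\cite{S}, following Howe. Our shear is an explicit case of the triangular
parametrization of generic orbits that underlies \cite{P}. The root
combinatorics is that of Kostant's cascade \cite{J}, \cite{Ko}. The
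computation in Lemma \ref{htype} is familiar in real rank one \cite{Kor},
and Kaplan and Subils \cite{KS} showed, using classification, that the top
layer is abelian or of Heisenberg type in any rank.
\medskip

Section \ref{example} treats a small example. It displays the shear, and it
shows that two points in the statement of the theorems in \cite{W} need
correction. Section \ref{background} lists the standard facts that we quote
and derives two classical formulae from them. A reader who grants those
formulae, as the earlier proofs do, can skip the derivations. The general
theorem is proved in Section \ref{general}, and the Iwasawa case in Section
\ref{iwasawa}.

\section{Upper Triangular Matrices}\label{example}

Let $N$ be the group of unipotent upper triangular real $4\times4$ matrices.
Its layers are $\gm_1=\gz_1+\gv$ and $\gm_2=\gz_2$, where
$$
\gz_1=\R e_{14},\qquad \gv=\Span\{e_{12},e_{13},e_{24},e_{34}\},\qquad
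\gz_2=\R e_{23}.
$$
Let $S=\exp(\gz_1+\gz_2)$ and $\lambda=ae_{14}^*+be_{23}^*$ with $a\ne0$. The
coadjoint action fixes $e_{23}^*$, and $\Ad^*(x)e_{14}^*$ has the value
$(x^{-1})_{1i}\,x_{j4}$ on $e_{ij}$. So the orbit of $\lambda$ is
\begin{equation}\label{quadric}
\cO(\lambda)=\{\xi\in\gn^*\mid \xi_{14}=a,\ \ \xi_{23}=b+\xi_{13}\xi_{24}/a\}.
\end{equation}

The first correction concerns the equality $\cO(\lambda)=\lambda+\gv^*$
asserted in \cite{W}, which fails here. What is true is that the shear
$\xi_{23}\mapsto\xi_{23}+\xi_{13}\xi_{24}/\xi_{14}$ carries $\lambda+\gv^*$
onto $\cO(\lambda)$. In general the orbit is a graph over $\gv^*$, and the
measure in the character formula is the lift of Lebesgue measure to that
graph. When the orbit is $\lambda+\gv^*$, the lift is the translate used in
\cite{W}.
\medskip

The second concerns $L^2(N/S)$. Suppose that all the functions
$|\langle u,\pi_\lambda(x)v\rangle|$ were right $S$--invariant. Then
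$\pi_\lambda(S)$ would consist of scalars, so $\pi_\lambda$ would be trivial
on the one parameter group of $[[e_{12},e_{23}],e_{34}]=e_{14}$, contrary
to $a\ne0$. Thus the norm of a coefficient in $L^2(N/S)$ has to be computed
along a cross section. The calculation in \cite[Section 3]{W} amounts to
using $\exp(\gv_1)\cdots\exp(\gv_m)$, and \cite{BB} uses $\exp(\gv)$. Our
proof covers both.
\medskip

We do not treat the separate result on compact quotients,
\cite[Theorem 7.5]{W}, which also needs modification. Let $\Gamma$ be the
group of integer matrices in $N$ and $\xi=2e_{14}^*+e_{13}^*+e_{24}^*$. Then
$\gq=\Span\{e_{13},e_{14},e_{23},e_{24}\}$ is a rational polarization for
$\xi$, and $\xi$ is integral on $\gq\cap\log\Gamma$. By the occurrence
criterion of \cite{R}, this implies that $\pi_\xi$ occurs in $L^2(N/\Gamma)$.
But (\ref{quadric}) gives $b=-\frac12$, while that theorem requires $b$ to
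be an integer.

\section{Characters and Square Integrability}\label{background}

In this section and the next, all groups are connected, simply connected
and nilpotent. For $\xi\in\gn^*$ write $x\xi=\Ad^*(x)\xi$,
$b_\xi(X,Y)=\xi([X,Y])$ and $\chi_\xi(\exp X)=e^{2\pi i\xi(X)}$. The
stabilizer of $\xi$ is $N(\xi)$; its Lie algebra $\gn(\xi)$ is the radical of
$b_\xi$. A Lebesgue measure on $\gn/\gh$ determines an invariant measure
$d\dot x$ on $N/H$, namely the one that agrees with it at the base point.
For $f$ in the Schwartz space $\cC(N)$ put
$$
f_1=f\circ\exp,\qquad
\widehat{f_1}(\xi)=\int_\gn f_1(X)e^{2\pi i\xi(X)}\,dX .
$$
Dual spaces carry the dual Lebesgue measures, so Fourier inversion involves
no constant. We quote the following standard facts; see \cite{K} and
\cite[Chapters 2--4]{CG}.
\begin{itemize}
\item[(K1)] Every $\xi$ has a polarization, that is, a subalgebra $\gq$ which
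is a maximal isotropic subspace for $b_\xi$. The representation
$\pi_\xi=\Ind_Q^N(\chi_\xi)$ is irreducible, and its class is independent of
$\gq$. This gives a continuous bijection $\gn^*/N\to\widehat N$.
\item[(K2)] For $f\in\cC(N)$ the operator $\pi_\xi(f)$ is of trace class. Its
trace $\Theta_{\pi_\xi}(f)$ is the integral of its kernel over the diagonal.
\item[(K3)] A unipotent linear action has connected stabilizers and closed
orbits, and the invariant measures on the orbits are tempered.
\end{itemize}

\begin{lemma}\label{open}
Let $H$ act linearly and unipotently on a vector space, preserving an affine
subspace $\xi+W$. Suppose that the tangent map $\gh/\gh(\xi)\to W$ is
bijective, with determinant $\pm\delta$, $\delta>0$. Then the orbit map
$H/H(\xi)\to\xi+W$ is a diffeomorphism with constant Jacobian $\delta$.
\end{lemma}

\begin{proof}
The orbit is open and closed in $\xi+W$. The Jacobian is constant because
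$H$ preserves the measures on both sides.
\end{proof}

\begin{proposition}[Kirillov \cite{K}, Puk\'anszky \cite{P}]\label{kirillov}
Let $\xi\in\gn^*$, and let $\Pf(b_\xi)$ be the Pfaffian on $\gn/\gn(\xi)$. Then
$$
\Theta_{\pi_\xi}(f)=|\Pf(b_\xi)|\int_{N/N(\xi)}\widehat{f_1}(x\xi)\,d\dot x
\quad\text{ for } f\in\cC(N).
$$
\end{proposition}

\begin{proof}
The kernel of $\pi_\xi(f)$ is $\int_Qf(xqy^{-1})\chi_\xi(q)\,dq$. By (K2) and
Fourier inversion on $\gn/\gq$,
$$
\Theta_{\pi_\xi}(f)
=\int_{N/Q}\int_\gq f_1(\Ad(x)Y)e^{2\pi i\xi(Y)}\,dY\,d\dot x
=\int_{N/Q}\int_{\xi+\gq^\perp}\widehat{f_1}(x\eta)\,d\eta\,d\dot x .
$$
The group $Q$ preserves $\xi+\gq^\perp$. The form $b_\xi$ pairs
$\gq/\gn(\xi)$ perfectly with $\gn/\gq$, and since $\gq$ is isotropic the
determinant of that pairing is $\pm\Pf(b_\xi)$. By Lemma \ref{open} the
inner integral is $|\Pf(b_\xi)|\int_{Q/N(\xi)}\widehat{f_1}(xq\xi)\,d\dot q$.
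The two integrals combine by Fubini's theorem and (K3).
\end{proof}

\begin{proposition}[Moore--Wolf \cite{MW}]\label{onelayer}
Let $M$ have center $Z$, let $\mu\in\gm^*$, and suppose that $b_\mu$ is
nondegenerate on $\gm/\gz$. Put $p=|\Pf(b_\mu)|$.
\begin{itemize}
\item[\rm(i)] The map $\dot x\mapsto x\mu$ is a diffeomorphism
$M/Z\to\mu+\gz^\perp$ with Jacobian $p^2$.
\item[\rm(ii)] The coefficients $f_{u,v}(x)=\langle u,\pi_\mu(x)v\rangle$ satisfy
$$
\int_{M/Z}f_{u,v}\,\overline{f_{u',v'}}\,d\dot x
=p^{-1}\langle u,u'\rangle\overline{\langle v,v'\rangle}.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) is Lemma \ref{open}. Write $\pi=\pi_\mu$. By (i), Proposition
\ref{kirillov} and Fourier inversion,
$\Theta_\pi(f)=p^{-1}\int_Zf(z)\chi_\mu(z)\,dz$. For $T$ of trace class put
$c_T(x)=\tr(\pi(x)^{-1}T)$. If $T=\pi(f)$ it follows that
$$
c_T(x)=p^{-1}\int_Zf(xz)\chi_\mu(z)\,dz,\quad\text{ so }\quad
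T=p\int_{M/Z}c_T(x)\pi(x)\,d\dot x .
$$
Multiply by $T^*$ and take the trace: $\|T\|_{HS}^2=p\int_{M/Z}|c_T|^2\,d\dot x$.

The operators $\pi(f)$ form a nonzero invariant subspace for the irreducible
action of $M\times M$ on the Hilbert--Schmidt operators, so they are dense
there. Being closed under products, they are also dense in the trace class.
Convergence of $T$ in trace norm implies uniform convergence of $c_T$, so
the last identity extends to all $T$ of trace class. Polarize it, and note
that $c_T=f_{u,v}$ for $T=\langle\,\cdot\,,v\rangle u$.
\end{proof}

Conversely, if $M$ has an irreducible representation that is square
integrable modulo $Z$, then some $b_\mu$ is nondegenerate on $\gm/\gz$
\cite[Theorem 1]{MW}. By (i), $\mu$ can then be taken to vanish on a given
complement to $\gz$. We use this only to translate hypothesis (a) below.

\section{General Theory}\label{general}

The hypotheses of \cite[(5.1)]{W} are as follows. We have $N=M_1M_2\cdots M_m$,
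the center of $M_r$ is $Z_r$, and $\gm_r=\gz_r\oplus\gv_r$ as a vector space.
With $\gs=\bigoplus\gz_r$ and $\gv=\bigoplus\gv_r$,
\begin{equation}\label{setup}
\begin{aligned}
&\text{(a) each $M_r$ has square integrable representations modulo $Z_r$;}\\
&\text{(b) each $N_r=M_1\cdots M_r$ is normal in $N$, and
   $N_r=N_{r-1}\rtimes M_r$;}\\
&\text{(c) $[\gm_r,\gz_s]=0$ and $[\gm_r,\gm_s]\subset\gv$ whenever $r>s$.}
\end{aligned}
\end{equation}
Each $x\in N$ factors uniquely as $x_1\cdots x_m$ with $x_r\in M_r$. We
identify $\gn^*$ with $\bigoplus(\gz_r^*\oplus\gv_r^*)$. Thus the components
$\lambda_r\in\gz_r^*$ of an element $\lambda\in\gs^*$ are functionals on all
of $\gn$. Fix Lebesgue measures on the $\gz_r$ and the $\gv_r$, give their sums
the product measures, and put
\begin{equation}\label{notation}
S=Z_1\cdots Z_m,\qquad
P(\lambda)=\prod_r\Pf(b_{\lambda_r}|_{\gv_r}),\qquad
\gt^*=\{\lambda\in\gs^*\mid P(\lambda)\ne0\}.
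\end{equation}
The Pfaffian on a zero space is $1$. By (a) the polynomial $P$ is not zero,
so $\gt^*$ has full measure in $\gs^*$.
\medskip

Let $\lambda\in\gs^*$. For $s\ne r$, condition (c) gives
$[\gm_s,\gn]\subset\gm_s+\gv\subset\ker\lambda_r$. Hence
\begin{equation}\label{radical}
\gm_s\subset\gn(\lambda_r)\ \text{ for } s\ne r,\qquad\text{ and }\qquad
b_\lambda=\bigoplus_r b_{\lambda_r}|_{\gm_r}\,.
\end{equation}
This brings us to the main lemma.

\begin{lemma}\label{cosets}
For each $r$ let $H_r$ be a closed connected subgroup of $N$ that contains
all $M_s$ with $s\ne r$. Let $H=\bigcap H_r$. Then
$\gh=\bigoplus(\gh_r\cap\gm_r)$ and $xH_r=x_rH_r$ for all $x\in N$. The
natural maps
$$
N/H\longrightarrow\prod_rN/H_r\qquad\text{ and }\qquad
M_r/(M_r\cap H_r)\longrightarrow N/H_r
$$
are diffeomorphisms, and invariant measures correspond under them.
\end{lemma}

\begin{proof}
We have $\gh_r=(\gh_r\cap\gm_r)\oplus\bigoplus_{s\ne r}\gm_s$, which gives
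the formula for $\gh$. Since $N_{r-1}$ is normal,
$x\in N_{r-1}x_rH_r=x_rN_{r-1}H_r=x_rH_r$. The $x_r$ can be chosen
independently, so all the maps are onto. They are also injective and
equivariant. Hence they are diffeomorphisms and carry invariant measures to
invariant measures. The normalizations agree when we identify $\gn/\gh_r$
with $\gm_r/(\gh_r\cap\gm_r)$ and $\gn/\gh$ with the sum of these spaces.
\end{proof}

We apply Lemma \ref{cosets} first to polarizations.

\begin{lemma}\label{tensor}
Let $\lambda\in\gs^*$, and let $\tau_r\in\widehat N$ be attached to
$\lambda_r\in\gn^*$ by {\rm(K1)}. Then
$\pi_\lambda\cong\tau_1\otimes\cdots\otimes\tau_m$. Moreover $\tau_r$ is
trivial on $N_{r-1}$, and $\tau_r|_{M_r}$ is the irreducible representation
of $M_r$ attached to $\lambda_r$.
\end{lemma}

\begin{proof}
Take any polarization $\gq_r\subset\gn$ for $\lambda_r$. It contains
$\gn(\lambda_r)$, so Lemma \ref{cosets} applies to the $Q_r$. By
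(\ref{radical}), $\gq_r\cap\gm_r$ is a polarization for $\lambda_r$ in
$\gm_r$, and the subalgebra $\gq=\bigcap\gq_r=\bigoplus(\gq_r\cap\gm_r)$ is
a polarization for $\lambda$. Now $N/Q=\prod N/Q_r$, and
$\chi_\lambda=\prod\chi_{\lambda_r}$ on $Q$. So pointwise multiplication of
functions is a unitary equivalence of
$\bigotimes\Ind_{Q_r}^N(\chi_{\lambda_r})$ with $\Ind_Q^N(\chi_\lambda)$.
Likewise $N/Q_r=M_r/(M_r\cap Q_r)$, so restriction of functions identifies
$\tau_r|_{M_r}$ with $\Ind_{M_r\cap Q_r}^{M_r}(\chi_{\lambda_r})$. Finally,
$N_{r-1}$ is normal in $N$ and lies in the kernel of $\chi_{\lambda_r}|_{Q_r}$,
so it acts trivially.
\end{proof}

The $\pi_\lambda$ with $\lambda\in\gt^*$ are the \emph{stepwise square
integrable} representations of \cite{W}. To see this, apply Lemma
\ref{tensor} to $N_r$, once for $\lambda_1+\dots+\lambda_r$ and once with
$\lambda_r$ replaced by $0$. The first representation is the tensor product
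of the second with the square integrable representation of
$M_r=N_r/N_{r-1}$. That is the recursion used as the definition in \cite{W}.
\medskip

Next let $\lambda\in\gt^*$ and apply Lemma \ref{cosets} to the stabilizers
$H_r=N(\lambda_r)$. By (\ref{radical}), $\gh_r\cap\gm_r=\gz_r$ and
$\gn(\lambda)=\gs$. Therefore
\begin{equation}\label{sum}
N(\lambda)=S,\qquad N/S=\prod_rM_r/Z_r,\qquad d\dot x=\prod_rd\dot x_r,\qquad
x\lambda=\sum_rx_r\lambda_r\,.
\end{equation}

\begin{definition}\label{section}
A Borel cross section $\dot x\mapsto x=x_1\cdots x_m$ of $N\to N/S$ is
\emph{stepwise} if each $x_r$ depends only on $\dot x_r,\dots,\dot x_m$. The
basic example is $\exp(\gv_1)\cdots\exp(\gv_m)$.\hfill$\diamondsuit$
\end{definition}

\begin{lemma}\label{coeff}
Let $\lambda\in\gt^*$ and $f_{u,v}(x)=\langle u,\pi_\lambda(x)v\rangle$. Along
any stepwise section,
$\int_{N/S}|f_{u,v}(x)|^2\,d\dot x=\|u\|^2\|v\|^2/|P(\lambda)|$.
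\end{lemma}

\begin{proof}
For $u=\bigotimes u_r$ and $v=\bigotimes v_r$, Lemma \ref{tensor} gives
$$
f_{u,v}(x)=\prod_r\langle u_r,\tau_r(x_r)U_rv_r\rangle,\qquad
U_r=\tau_r(x_{r+1}\cdots x_m).
$$
The $r$th factor does not involve $\dot x_1,\dots,\dot x_{r-1}$, and the
unitary operator $U_r$ does not involve $\dot x_r$ either. Let $u',v'$ also
be decomposable, and integrate $f_{u,v}\overline{f_{u',v'}}$ over $\dot x_1$,
then $\dot x_2$, and so on. By Proposition \ref{onelayer}(ii) the result is
$|P(\lambda)|^{-1}\langle u,u'\rangle\overline{\langle v,v'\rangle}$. The case
$u'=u$, $v'=v$ has a nonnegative integrand, and it justifies Fubini's theorem
in the other cases. This proves the lemma for finite sums of decomposable
vectors. It follows for all vectors by approximation, since the approximating
coefficients converge uniformly and are Cauchy in $L^2$.
\end{proof}

The last identity in (\ref{sum}) yields the shear.

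\begin{lemma}\label{shear}
There is a Borel bijection $\Psi$ of $\gn^*$, preserving Lebesgue measure,
with the following properties for every $\lambda\in\gt^*$.
\begin{itemize}
\item[\rm(i)] $x\lambda=\Psi(\lambda+\eta)$, where $\dot x\mapsto\eta$ is a
diffeomorphism $N/S\to\gv^*$ with Jacobian $P(\lambda)^2$.
\item[\rm(ii)] $\eta\mapsto\Psi(\lambda+\eta)|_\gv$ is a bijection of $\gv^*$
that preserves Lebesgue measure.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi_r=\lambda_r+\eta_r\in\gz_r^*\oplus\gv_r^*=\gm_r^*$. If
$\Pf(b_{\lambda_r}|_{\gv_r})\ne0$, Proposition \ref{onelayer}(i) gives a
unique $\dot x_r\in M_r/Z_r$ with $(x_r\lambda_r)|_{\gm_r}=\xi_r$. It depends
smoothly on $\xi_r$, by the inverse function theorem. Put
$\psi_r(\xi_r)=x_r\lambda_r\in\gn^*$. If the Pfaffian vanishes put
$\psi_r(\xi_r)=\xi_r$. Since $\lambda_r$ vanishes on the ideal $\gn_{r-1}$,
so does $x_r\lambda_r$. In both cases, then,
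$$
\psi_r(\xi_r)\in\xi_r+\gm_{r+1}^*+\dots+\gm_m^*\,.
$$
Define $\Psi(\sum\xi_r)=\sum\psi_r(\xi_r)$. The $r$th component of $\Psi(\xi)$
is $\xi_r$ plus a Borel function of $\xi_1,\dots,\xi_{r-1}$. Any such map is
bijective, and preserves Lebesgue measure by Fubini's theorem. The map in
(ii) has the same form. Part (i) follows from (\ref{sum}) and Proposition
\ref{onelayer}(i).
\end{proof}

\begin{theorem}\label{main}
Let $N$ satisfy {\rm(\ref{setup})}. The representations $\pi_\lambda$,
$\lambda\in\gt^*$, are irreducible and mutually inequivalent. Plancherel
measure is concentrated on them and equals $|P(\lambda)|\,d\lambda$. For
$\lambda\in\gt^*$ and $u,v\in\cH_{\pi_\lambda}$ we have, along any stepwise
section,
\begin{equation}\label{f-coeff}
\|f_{u,v}\|^2_{L^2(N/S)}=\frac{\|u\|^2\|v\|^2}{|P(\lambda)|}\,.
\end{equation}
Restriction to $\gv$ maps the orbit $\cO(\lambda)=\Ad^*(N)\lambda$ bijectively
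onto $\gv^*$. If $\nu_\lambda$ is the lift of Lebesgue measure under this
bijection, then
\begin{equation}\label{f-char}
\Theta_{\pi_\lambda}(f)=|P(\lambda)|^{-1}\int_{\cO(\lambda)}
\widehat{f_1}(\xi)\,d\nu_\lambda(\xi)\quad\text{ for } f\in\cC(N).
\end{equation}
Finally, with $(r_xf)(y)=f(yx)$,
\begin{equation}\label{f-inv}
f(x)=\int_{\gt^*}\Theta_{\pi_\lambda}(r_xf)\,|P(\lambda)|\,d\lambda
\quad\text{ for } f\in\cC(N),
\end{equation}
and the integral converges absolutely.
\end{theorem}

\begin{proof}
Formula (\ref{f-coeff}) is Lemma \ref{coeff}. By Lemma \ref{shear}(i),
$\cO(\lambda)=\Psi(\lambda+\gv^*)$. These orbits are disjoint, so the
$\pi_\lambda$ are inequivalent. By Lemma \ref{shear}(ii), $\cO(\lambda)$ is a
graph over $\gv^*$, and $\nu_\lambda$ is the image of $d\eta$ under
$\eta\mapsto\Psi(\lambda+\eta)$. Proposition \ref{kirillov} now gives
$$
\Theta_{\pi_\lambda}(f)=|P(\lambda)|\int_{N/S}\widehat{f_1}(x\lambda)\,d\dot x
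=|P(\lambda)|^{-1}\int_{\gv^*}\widehat{f_1}(\Psi(\lambda+\eta))\,d\eta,
$$
which is (\ref{f-char}). Since $\Psi$ preserves measure and $\widehat{f_1}$ is
integrable,
$$
f(1)=\int_{\gn^*}\widehat{f_1}(\xi)\,d\xi
=\int_{\gt^*}\int_{\gv^*}\widehat{f_1}(\Psi(\lambda+\eta))\,d\eta\,d\lambda
=\int_{\gt^*}\Theta_{\pi_\lambda}(f)\,|P(\lambda)|\,d\lambda .
$$
Replacing $f$ by $r_xf$ gives (\ref{f-inv}). Replacing $f$ by $f^**f$ gives
$$
\|f\|_{L^2(N)}^2=\int_{\gt^*}\|\pi_\lambda(f)\|_{HS}^2\,|P(\lambda)|\,d\lambda .
$$
This extends to $L^1(N)\cap L^2(N)$ by approximation in both norms and Fatou's
lemma. Plancherel measure is the only measure on $\widehat N$ with that
property \cite[18.8.2]{D}.
\end{proof}

In \cite{W} the right sides of (\ref{f-char}) and (\ref{f-inv}) carry the
factors $c^{-1}$ and $c$, where $c=\prod2^{d_r}d_r!$ and $2d_r=\dim\gv_r$.
With dual measures no such constant occurs. The formulae take that form when
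$\nu_\lambda$ is multiplied by $c$ and $d\lambda$ by $c^{-1}$.
\medskip

The set $\exp(\gv)$ used in \cite{BB} is also a stepwise section. The spaces
$\gn_{r-1}+\gz_r$ are ideals, so $\gn$ has a Jordan--H\"older basis drawn
from the $\gz_r$ and the $\gv_r$. In that basis the map $\gv\times\gs\to\gn$,
$(X,Y)\mapsto\log(\exp X\exp Y)$, is unitriangular. Thus $\exp(\gv)$ is a
section on which $d\dot x$ is Lebesgue measure. The same argument in
$N/N_{r-1}$ shows that $\dot x_r,\dots,\dot x_m$ determine $xN_{r-1}$, hence
$x_r$.

\section{Iwasawa Decompositions}\label{iwasawa}

Let $G=KAN$ be an Iwasawa decomposition of a real reductive Lie group. Since
$\gn\subset[\gg,\gg]$ we may assume that $\gg$ is semisimple. Let $\Delta$ be
the restricted root system, possibly not reduced, with
$\gn=\sum_{\alpha\in\Delta^+}\gg_\alpha$. Choose $\beta_1,\beta_2,\dots$ in
turn, with $\beta_r$ maximal among the positive roots orthogonal to
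$\beta_1,\dots,\beta_{r-1}$. Stop at $\beta_m$, when no root is orthogonal to
all those chosen. As in \cite{W}, put
\begin{equation}\label{layers}
\begin{aligned}
&\Delta_r^+=\{\alpha\in\Delta^+\setminus(\Delta_1^+\cup\dots\cup\Delta_{r-1}^+)
\mid\beta_r-\alpha\in\Delta^+\},\\
&\gz_r=\gg_{\beta_r},\qquad
\gv_r={\sum}_{\alpha\in\Delta_r^+}\,\gg_\alpha,\qquad \gm_r=\gz_r+\gv_r\,.
\end{aligned}
\end{equation}
For a root $\alpha$ consider the integers
$n_r(\alpha)=2\langle\alpha,\beta_r\rangle/\langle\beta_r,\beta_r\rangle$. They
are not all zero. Call the least $r$ with $n_r(\alpha)\ne0$ the \emph{level}
of $\alpha$.

\begin{lemma}\label{levels}
The positive roots of level $r$ are $\beta_r$ and the elements of
$\Delta_r^+$. If $\alpha\in\Delta_r^+$ then $n_r(\alpha)=1$ and
$\beta_r-\alpha\in\Delta_r^+$.
\end{lemma}

\begin{proof}
Recall that two distinct roots with positive inner product differ by a root.
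If $\gamma\in\Delta^+$ has level $\geqq r$, then $\beta_r+\gamma$ is not a
root, by maximality of $\beta_r$. Hence $n_r(\gamma)\geqq0$.

Let $\alpha\ne\beta_r$ be positive of level $r$. Then $n_r(\alpha)>0$, so
$\gamma=\beta_r-\alpha$ is a root, of level $\geqq r$. It is positive,
because $\beta_r+(-\gamma)$ is a root. If $n_r(\gamma)=0$, reflection in
$\beta_r$ would carry $-\alpha$ to $\beta_r+\gamma$, which is not a root. As
$n_r(\alpha)+n_r(\gamma)=2$, it follows that $n_r(\alpha)=n_r(\gamma)=1$.

Conversely let $\beta_r=\alpha+\gamma$ with $\alpha,\gamma\in\Delta^+$. The
first nonzero $n_i$ of a positive root is positive, so both have level
$\geqq r$. Neither is $\beta_r$, so $n_r\leqq1$ on both, and then $n_r=1$ on
both. Thus $\{\alpha\in\Delta^+\mid\beta_r-\alpha\in\Delta^+\}$ consists of the
positive roots of level $r$ other than $\beta_r$. These sets are disjoint for
different $r$, so they are the $\Delta_r^+$.
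\end{proof}

Hence $\gn=\bigoplus\gm_r$. Since the $n_i$ are additive, Lemma \ref{levels}
also gives
\begin{equation}\label{brackets}
[\gv_r,\gv_r]\subset\gz_r,\qquad
[\gm_r,\gz_s]=0\ \text{ for } r\geqq s,\qquad
[\gm_r,\gv_s]\subset\gv_s\ \text{ for } r>s.
\end{equation}
Let $B$ be the Killing form and $\theta$ the Cartan involution. The inner
product $(X,Y)=-B(\theta X,Y)$ gives norms and Lebesgue measures on all our
spaces and their duals. Put $2d_r=\dim\gv_r$.

\begin{lemma}\label{htype}
If $0\ne\lambda_r\in\gz_r^*$ then $b_{\lambda_r}$ is nondegenerate on $\gv_r$.
In fact
$|\Pf(b_{\lambda_r}|_{\gv_r})|=\bigl(|\beta_r|\,|\lambda_r|/\sqrt2\bigr)^{d_r}$.
\end{lemma}

\begin{proof}
Write $\lambda_r=(E,\cdot\,)$ with $E\in\gg_{\beta_r}$, and put
$JX=[E,\theta X]$. Then $J$ sends $\gg_\alpha$ into $\gg_{\beta_r-\alpha}$, so
it preserves $\gv_r$. For $X,Y\in\gv_r$,
$$
b_{\lambda_r}(X,Y)=-B(\theta E,[X,Y])=-B([\theta E,X],Y)=(JX,Y).
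$$
The element $[E,\theta E]$ centralizes $\ga$ and is negated by $\theta$, so it
lies in $\ga$. For $H\in\ga$ we have $B([E,\theta E],H)=-|E|^2\beta_r(H)$. Now
let $X\in\gg_\alpha$ with $\alpha\in\Delta_r^+$. Since $[E,X]=0$ and
$n_r(\alpha)=1$, the Jacobi identity gives
$$
J^2X=[E,[\theta E,X]]=[[E,\theta E],X]
=-|E|^2\langle\alpha,\beta_r\rangle X=-\tfrac12|\beta_r|^2|E|^2X .
$$
The lemma follows, as the square of the Pfaffian is $\det J$.
\end{proof}

\begin{theorem}\label{main-iwasawa}
Let $G=KAN$ be an Iwasawa decomposition of a real reductive Lie group. The
groups $M_r=\exp\gm_r$ defined by {\rm(\ref{layers})} satisfy
{\rm(\ref{setup})}. Hence Plancherel measure for $N$ is concentrated on the
$\pi_\lambda$ with $\lambda\in\gt^*$, and {\rm(\ref{f-coeff})},
{\rm(\ref{f-char})} and {\rm(\ref{f-inv})} hold. Here
$$
|P(\lambda)|=\prod_{d_r>0}\bigl(|\beta_r|\,|\lambda_r|/\sqrt2\bigr)^{d_r},
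\qquad
\gt^*=\{\lambda\in\gs^*\mid\lambda_r\ne0\text{ whenever }d_r>0\}.
$$
\end{theorem}

\begin{proof}
By (\ref{brackets}) each $\gm_r$ is a subalgebra in which $\gz_r$ is central,
and each $\gm_1+\dots+\gm_r$ is an ideal of $\gn$. By Lemma \ref{htype},
$\gz_r$ is the whole center of $\gm_r$. So (\ref{brackets}) gives (b) and (c).
Lemma \ref{htype} and Proposition \ref{onelayer} give (a). Now apply Theorem
\ref{main}.
\end{proof}

\end{document}
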